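\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thx}{Theorem}
\renewcommand{\thethx}{\Alph{thx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\Av}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[CMC foliations of almost-Fuchsian manifolds]{Thurston's CMC foliation conjecture for random and for pinched almost-Fuchsian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston conjectured that every almost-Fuchsian manifold is foliated by closed surfaces of constant mean curvature. These manifolds are organized in rays, indexed by a Riemann surface and a direction of Hopf differential, along which the largest principal curvature of the minimal surface grows from $0$ to $1$. We prove the conjecture along the whole ray, endpoint included, in two situations. The first is a Weil--Petersson random surface with a uniformly random direction, with probability tending to one as the genus grows. The second is any surface with a short pants decomposition, in any genus and for every direction. The general case of the conjecture is not settled here.
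\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $\gen\ge2$. A quasi-Fuchsian manifold $M\cong S\times\R$ is \emph{almost-Fuchsian} if it contains an embedded minimal surface $\Sigma$, isotopic to the fiber, whose principal curvatures $\pm\mu$ satisfy $\mu<1$. It is \emph{weakly almost-Fuchsian} if $\mu\le1$. Such a manifold is determined by the conformal structure $X$ and the Hopf differential $Q$ of $\Sigma$, and we say that it \emph{lies over} $(X,Q)$. Uhlenbeck \cite{Uhl83} showed that, for each holomorphic quadratic differential $q\neq0$ on $X$, the manifolds over $(X,cq)$, $c\ge0$, form a segment along which $\max\mu$ increases from $0$ to $1$. That the endpoint is still quasi-Fuchsian was proved in \cite{NSS25}.

Following a proposal of Gon\c{c}alves--Uhlenbeck \cite{GU07}, Huang--Lucia--Tarantello \cite{HLT21} used a Donaldson functional to describe all immersions of $S$ with constant mean curvature (CMC) $H\in(-1,1)$ into germs of hyperbolic three-manifolds. For each $H$ these form a copy of the tangent bundle of Teichm\"uller space. The next question is how the immersions with different values of $H$ fit together inside one manifold. We call $M$ \emph{CMC-foliated} if there is a diffeomorphism $S\times(-1,1)\to M$ taking each $S\times\{H\}$ to a surface of constant mean curvature $H$. By the maximum principle, each leaf is then the only embedded surface isotopic to the fiber with its mean curvature.

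\begin{conj}[Thurston]
Every almost-Fuchsian manifold is CMC-foliated.
\end{conj}

Mazzeo--Pacard \cite{MP11} foliated the ends of every quasi-Fuchsian manifold, while Huang--Wang \cite{HW13} gave quasi-Fuchsian manifolds with no global foliation. A proof of the conjecture was announced in \cite{Wan08}, but the later literature regards the problem as open. Choudhury--Mazzoli--Seppi \cite{CMS23} proved it in a neighborhood of the Fuchsian locus. Huang--Lin--Zhang \cite{HLZ23} proved it when the second fundamental form of $\Sigma$ is $C^1$-small, with a threshold of at most $7\cdot10^{-6}$. Both results concern a short initial piece of each ray. Ours cover entire rays.

Write $|q|$ for the pointwise norm of $q$ in the hyperbolic metric $g_X$. We choose a random pair $(X,q)$ as follows: $X$ is distributed according to the normalized Weil--Petersson volume of moduli space, and $q$ is uniform on the sphere $\int_X|q|^2dA_X=1$. This is the Liouville measure of the Weil--Petersson unit cotangent bundle.

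\begin{thx}\label{A}
With probability tending to $1$ as $\gen\to\infty$, every weakly almost-Fuchsian manifold over $(X,cq)$, $c\ge0$, is CMC-foliated.
\end{thx}

In every genus, there is also an open subset of moduli space over which the conjecture holds without exception.

\begin{thx}\label{B}
There is $\delta_0>0$, independent of the genus, with the following property. If $X$ has a pants decomposition by geodesics shorter than $\delta_0$, then every weakly almost-Fuchsian manifold over $(X,Q)$ is CMC-foliated, for any $Q$.
\end{thx}

Both theorems come from deterministic criteria.

\begin{thx}\label{C}
There are universal constants $R,\eta,c_0,\delta>0$ such that a weakly almost-Fuchsian manifold over $(X,Q)$ is CMC-foliated if one of the following holds.
\begin{enumerate}
\item[(i)] The lift of $Q$ to $\HH^2$ satisfies
\begin{equation}\label{peak}
\sup_{x\in\HH^2}\int_{B(x,R)}|Q|^2\,dA_X\le(1+\eta)\,\frac{4\pi}{3}\,\sup|Q|^2 .
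\end{equation}
\item[(ii)] $\mu\le c_0$ at every point of $\Sigma$ where the injectivity radius is at least $\delta$.
\end{enumerate}
\end{thx}

Condition \eqref{peak} is invariant under scaling of $Q$. It says that no ball carries noticeably more mass than the highest peak of $Q$ must carry.

We deform $\Sigma$ through CMC surfaces, and the task is to keep them strictly stable. For (i) we use that a normalized total curvature decreases along the deformation, and that small total curvature forces stability. For (ii) no such margin is available. In a thin collar, the model solution that starts from $\mu=1$ degenerates at the mean curvature $H_*\approx0.652$. We show that the actual surfaces avoid this degeneration, by combining an inequality for traces in weakly almost-Fuchsian groups with a comparison between two rates of decay.

In \S2 we set up the deformation. In \S3 we treat total curvature, and in \S4 we prove Theorem~\ref{C}(i) and Theorem~\ref{A}. Collars are studied in \S5, and \S6 contains the proofs of Theorem~\ref{C}(ii) and Theorem~\ref{B}. We close in \S7 with what remains open.

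\section{Background material and the CMC flow}

\subsection{Germs}
A \emph{germ} on a surface is a pair $(g,B)$, where $g$ is a complete metric, $B$ is a traceless self-adjoint Codazzi tensor with eigenvalues $\pm\mu$, and $g$ has curvature $K=-1-\mu^2$. These are the data of an equivariant minimal immersion into $\HH^3$. On $S$, write $g=e^{-w}g_X$ and $g(B\cdot,\cdot)=\Re Q$. Then $Q$ is holomorphic and $\mu=|Q|e^w$. The Gauss equation and the maximum principle give
\begin{equation}\label{gauss}
-\Delta_Xw+2(1-e^{-w})=2|Q|^2e^w,\qquad 0\le w\le\log(1+\sup\mu^2).
\end{equation}
Operators without a subscript refer to $g$. Local estimates are always made in the universal cover, where we put $\Av u(x)=\int_{B(x,1)}u\,dA$.

Suppose that $\mu$ is bounded by a given constant. By \eqref{gauss} and the Cauchy estimates, all derivatives of $w$ and $Q$ are bounded, and
\begin{equation}\label{mean}
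\sup_{B(x,1/2)}|\nabla^kB|\le C_k\,\Av\mu(x).
\end{equation}
In particular, any sequence of pointed universal covers of such germs has a smoothly convergent subsequence. We call its limit a \emph{pointed limit}.

We write $G=(-\Delta+2)^{-1}$. This operator preserves positivity and has norm at most $1/2$ on $L^2$ and on $L^\infty$. For bounded $v$, the function $Gv$ is the only bounded solution of $-\Delta u+2u=v$, by the Omori--Yau maximum principle.

\subsection{The flow}
Throughout, $t=\tanh r$ and $s=\sech r$. Under Lawson's correspondence \cite{Law70}, surfaces of constant mean curvature $H=t$ in $\HH^3$ correspond to germs: the induced metric and the shape operator $\nabla\nu$ are
\[
I=s^{-2}g,\qquad A=t\,\mathrm{Id}+sB .
\]
The Jacobi operator of the surface is $s^2L$, where
\[
L=-\Delta+2(1-\mu^2).
\]

Let $M$ be weakly almost-Fuchsian and choose a unit normal to $\Sigma$. Since $\mu\le1$ and $Q$ has zeros, $L$ is positive definite on $\Sigma$. The implicit function theorem gives a family of immersions $S\to M$ of mean curvature $\tanh r$, starting at $\Sigma$ and moving in the normal direction with some speed $N$. Let $[0,r_{\max})$ be the maximal interval on which this family exists with $L$ positive definite. We call the family the \emph{flow}.

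Primes denote derivatives in $r$. The variation formulas $I'=2N\,I(A\cdot,\cdot)$ and $A'=-\nabla_I^2N+N(\mathrm{Id}-A^2)$ become
\begin{equation}\label{flow}
\begin{gathered}
LN=2,\qquad g'=2t(N-1)g+2sN\,g(B\cdot,\cdot),\\
B'=-s(\nabla^2N)_0-t(2N-1)B,
\end{gathered}
\end{equation}
where the subscript $0$ denotes the traceless part. Hence
\begin{equation}\label{mu}
(\mu^2)'=-s\tr(B\nabla^2N)-2t(2N-1)\mu^2,\qquad \mu'\le s|\nabla^2N|-t(2N-1)\mu .
\end{equation}
Since $L(N-1)=2\mu^2$, we have $N\ge1$.

The universal cover of each germ in the flow is a complete stable minimal surface in $\HH^3$. Schoen's curvature estimate \cite{Sch83} therefore gives $\mu\le\Lambda$ for a universal $\Lambda$. From the Harnack inequality, interior elliptic estimates and \eqref{mean} we obtain
\begin{equation}\label{Nest}
|\nabla^kN|\le C_kN,\qquad |\nabla^2N|\le C\big(\Av(N-1)+(\Av\mu)^2\big).
\end{equation}

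\begin{lem}\label{cont}
There is a universal $r_2>0$ with the following property. If, for both choices of the normal, $N$ is bounded on $S\times[0,\min(r_{\max},r_2))$, then $M$ is CMC-foliated.
\end{lem}

\begin{proof}
By \eqref{mu} and \eqref{Nest}, $\mu'\le N(Cs-t\mu)$. Choose $r_1$ so that $Cs\le1/8$ and $t\ge1/2$ for $r\ge r_1$. In that range $\mu'\le-1/8$ wherever $\mu\ge1/2$. So for $r\ge r_2:=r_1+8\Lambda$ we have $\mu\le1/2$, and then $N\le4/3$ by the maximum principle.

Suppose that $r_{\max}<\infty$. Then $N$ is bounded on $[0,r_{\max})$, so by \eqref{flow} and \eqref{Nest} the immersions converge smoothly as $r\to r_{\max}$. The limit carries a positive solution of $LN=2$, so $L$ is positive definite on it and the flow continues. Thus $r_{\max}=\infty$.

The two flows combine to a smooth map $S\times\R\to M$. The pulled-back metric $N^2dr^2+s^{-2}g$ is complete because $N\ge1$. The map is therefore a covering. It induces an isomorphism of fundamental groups, so it is a diffeomorphism.
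\end{proof}

\section{Total curvature and stability}

In this section $E=\int\mu^2dA$ and
\[
\kappa=\frac{16}{27\pi},\qquad D(u)=\int\Big(|\nabla u|^2-\frac14u^2\Big)dA .
\]

\subsection{A stability criterion}
The Euclidean constant in the next lemma appears in \cite{Nas89}. The rearrangement argument is in the spirit of \cite{Ngu18}.

\begin{lem}\label{GN}
On a complete simply connected surface with $K\le-1$, every $u\in H^1$ satisfies $\|u\|_4^4\le\kappa\,\|u\|_2^2\,D(u)$.
\end{lem}

\begin{proof}
On $\R^2$, the sharp Hausdorff--Young inequality \cite{Bec75} and H\"older's inequality give
\[
\|u\|_4^4\le\frac{16}{27}\|\hat u\|_{4/3}^4\le\frac{16}{27}\cdot\frac1{4\pi}\big(\|u\|_2^2+\|\nabla u\|_2^2\big)^2 .
\]
Optimizing over dilations, we get $\|u\|_4^4\le\kappa\|u\|_2^2\|\nabla u\|_2^2$.

On our surface, a domain of area $a$ has perimeter at least $(4\pi a+a^2)^{1/2}$ \cite{Bol41}. Let $u^*(a)$ be the decreasing rearrangement of $|u|$. The coarea formula gives
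\[
\int|\nabla u|^2dA\ge\int_0^\infty(4\pi a+a^2)\Big(\frac{du^*}{da}\Big)^2da .
\]
The term containing $4\pi a$ is the Dirichlet integral of the radial rearrangement of $u$ on $\R^2$. The term containing $a^2$ is at least $\frac14\|u\|_2^2$ by Hardy's inequality. Now apply the Euclidean inequality.
\end{proof}

That small total curvature implies stability goes back to Barbosa--do Carmo \cite{BdC80}. We need the following version for complete surfaces.

\begin{lem}\label{stab}
For each $e<3/4$ there is $N_0$ with the following property. Consider a simply connected germ with $\mu\le\Lambda$, $L\ge0$ and $\kappa E\le e$. If $c\ge0$ is a constant and $u$ is a bounded solution of $Lu=2c\mu^2$, then $|u|\le cN_0$.
\end{lem}

\begin{proof}
Put $F=\int\mu^4dA$. By \eqref{mean}, $\mu\in H^1$. Away from the zeros of $Q$ we have $\Delta\log\mu=2K$, and hence
\[
\Delta\mu^2=4|\nabla\mu|^2-4\mu^2(1+\mu^2).
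\]
Integrating against cutoff functions gives $\int|\nabla\mu|^2=E+F$. Testing $L\ge0$ on $\mu$ then gives $F\le3E$. For $v\in H^1$, Lemma~\ref{GN} yields
\[
2\int\mu^2v^2\le2\sqrt{\kappa F}\,\|v\|_2\,D(v)^{1/2}\le\frac23\sqrt{3e}\,\Big(D(v)+\frac94\|v\|_2^2\Big).
\]
The last bracket equals $\|\nabla v\|_2^2+2\|v\|_2^2$, and $\frac23\sqrt{3e}<1$. So $L$ is coercive on $H^1$, with a constant depending only on $e$.

Finally, $u=G\big(2(u+c)\mu^2\big)$ lies in $H^1$. Thus $\|u\|_2\le Cc$, and interior estimates give the supremum bound.
\end{proof}

\subsection{Monotonicity}
The next lemma is a Riemannian counterpart of the decay of the reduced Hamiltonian in $2+1$ gravity \cite{Mon89}.

\begin{lem}\label{mono}
Let $(g,B,N)$ solve \eqref{flow} for $0\le r\le\bar r$ on a simply connected surface, with $(g,B)$ a germ, $\mu\le\Lambda$, and $N\ge1$ bounded. If $E(0)<\infty$, then $E(\bar r)\le E(0)$.
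\end{lem}

\begin{proof}
The metrics $g(r)$ are uniformly equivalent. We first show that $\mu$ stays in $L^2$. We have $N-1=G(2N\mu^2)\le C\,G\mu$. So \eqref{mu} and \eqref{Nest} give the pointwise inequality
\[
\mu(r)\le\mu(0)+\int_0^rT_\tau\,\mu(\tau)\,d\tau,\qquad T_\tau=C\Av(G+\mathrm{Id}),
\]
where $T_\tau$ is formed with the metric $g(\tau)$. These linear operators preserve positivity and are uniformly bounded on $L^2$ and on $L^\infty$. Iterate the inequality $k$ times. The remainder is at most $\Lambda(Cr)^k/k!$ in $L^\infty$, and the other terms form a series converging in $L^2$. Hence $\|\mu(r)\|_2$ is bounded, and so is $\|N-1\|_{H^1}$.

Since $B$ is divergence free and $dA'=2t(N-1)\,dA$, equation \eqref{mu} gives
\[
(\mu^2dA)'=-\big(s\operatorname{div}(B\nabla N)+2tN\mu^2\big)\,dA .
\]
As $B\nabla N$ is integrable, we conclude by integrating against cutoff functions.
\end{proof}

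\begin{pro}\label{local}
Let $M_j$ be weakly almost-Fuchsian manifolds, of arbitrary genera, and let $e<3/4$. Suppose that every pointed limit of their minimal surfaces satisfies $\kappa E\le e$. Then $M_j$ is CMC-foliated for all large $j$.
\end{pro}

\begin{proof}
Take $N_0$ from Lemma~\ref{stab} and set $N_1=N_0+2$. Suppose that the conclusion fails. By Lemma~\ref{cont}, along a subsequence and for a suitable normal, there is a first time $r_j\in[0,r_2]$ at which $n_j:=\max N_j\ge N_1$. Use a point where this maximum is attained as the base point.

If $r_j>0$, then $N_j\le N_1$ on $[0,r_j]$. By \eqref{flow} and \eqref{Nest}, a subsequence of the lifted flows then converges to a solution as in Lemma~\ref{mono}. So, whether or not $r_j>0$, the germs at time $r_j$ have a pointed limit with $\kappa E\le e$. This limit also satisfies $\mu\le\Lambda$ and $L\ge0$.

The functions $(N_j-1)/(n_j-1)$ subconverge on it to a function $u$ with $0\le u\le1$, equal to $1$ at the base point. It solves $Lu=2c\mu^2$ with $c\le1/(N_0+1)$. This contradicts Lemma~\ref{stab}.
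\end{proof}

\section{Random Hopf differentials}

\subsection{Proof of Theorem \ref{C}(i)}
In this subsection all operators and integrals refer to the hyperbolic metric on the unit disc.

Suppose that the statement is false. Then there are manifolds $M_j$ that are not CMC-foliated and satisfy \eqref{peak} with $R_j\to\infty$ and $\eta_j\to0$. Since $|Q_j|\le\mu_j\le1$, we may assume that $\sup|Q_j|\to a$. Every pointed limit $(Q,w)$ solves \eqref{gauss} and satisfies
\[
\mu\le1,\qquad 0\le w\le\log2,\qquad \|Q\|_2^2\le\frac{4\pi}{3}a^2 .
\]

\emph{Step 1: $a<3/4$.} Take a limit based at maximum points of $|Q_j|$, so that $|Q|(0)=a$. Expansion in powers of $z$ shows that $\|Q\|_2^2\ge\frac{4\pi}3|Q|(0)^2$, with equality only for constant multiples of $dz^2$. Hence $|Q|=ay^2$, where $y=1-|z|^2$.

A direct computation gives
\[
(-\Delta+2)y^k=(2-k(k-1))\,y^k+k^2y^{k+1}.
\]
It follows that $Gy^4=(y^2+y^3)/9$. It also follows that the values of $Gy^k$ at $0$, for $k=4,5,6,7$, are $\frac29$, $\frac{29}{144}$, $\frac{37}{200}$ and $\frac{103}{600}>\frac16$.

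Suppose that $a\ge3/4$. Since $1-e^{-w}\le w$, equation \eqref{gauss} gives $w\ge2a^2G(y^4e^w)$. In particular $w\ge\frac29a^2(y^2+y^3)\ge y^3/4$. Inserting $e^w\ge1+y^3/4$, we find
\[
w(0)\ge\frac98\Big(\frac29+\frac1{24}\Big)=\frac{19}{64}>\log\frac43 .
\]
Thus $\mu(0)=ae^{w(0)}>1$, a contradiction.

\emph{Step 2: total curvature.} By Step 1, every pointed limit satisfies $\kappa\|Q\|_2^2\le4/9$. We may assume that $Q\ne0$. Put $\varrho=|Q|^2e^w=|Q|\mu$. Then
\[
\|\varrho\|_1=E<\infty,\qquad\|\varrho\|_2\le\|Q\|_2 .
\]
Let $\sigma=1/\log2$. On $[0,\log2]$ we have $2(1-e^{-w})\ge\sigma w$. Hence $w\le v$, where $v\in H^1$ is the bounded solution of $-\Delta v+\sigma v=2\varrho$. Put $P=\int\varrho v$. Since $\sigma+\frac14>1.3^2$,
\[
2P=D(v)+\Big(\sigma+\frac14\Big)\|v\|_2^2\ge2.6\,\|v\|_2\,D(v)^{1/2}.
\]
So Lemma~\ref{GN} gives $\|v\|_4^2\le\sqrt\kappa\,P/1.3$. By H\"older's inequality $P^2\le\|\varrho\|_1\|\varrho\|_2\|v\|_4^2$, and therefore
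\[
P\le\frac{\sqrt\kappa\,\|Q\|_2}{1.3}\,E\le\frac{20}{39}\,E .
\]
Jensen's inequality gives $\|Q\|_2^2=\int\varrho e^{-w}\ge Ee^{-P/E}$. We conclude that
\[
\kappa E\le\frac49\,e^{20/39}<0.743 .
\]
By Proposition~\ref{local}, $M_j$ is CMC-foliated for large $j$. This contradiction ends the proof. \qed

\subsection{Proof of Theorem \ref{A}}
It suffices to show that, for fixed $R$ and $\eta\in(0,1]$, a random pair satisfies \eqref{peak} with probability tending to $1$. By scale invariance we may take $q=\sum\xi_iq_i$, where $(q_i)$ is an orthonormal basis and the $\xi_i$ are independent complex Gaussians with $\mathbb E|\xi_i|^2=1$. The estimates below are of the kind used for random holomorphic sections in \cite{SZ03}.

Mirzakhani--Petri \cite{MP19} proved that the number of primitive closed geodesics of $X$ with length at most $l$ converges in distribution, as $\gen\to\infty$, to a Poisson variable of mean $\int_0^l(\cosh x-1)\,dx/x$. Discarding an event of arbitrarily small probability, we may therefore assume that the systole is at least some $\varepsilon>0$.

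The covariance $K_X$ of $q$ is the Bergman kernel of $X$. It is the Poincar\'e series of the Bergman kernel of $\HH^2$, whose pointwise norm at distance $d$ is $\frac3{4\pi}\cosh^{-4}(d/2)$. A ball of radius $d$ contains at most $C_\varepsilon e^d$ points of an orbit. So $K_X(x,x)\le C_\varepsilon$, and the terms with $d\ge R'$ contribute at most $C_\varepsilon e^{-R'}$. Fix $R'\ge R+1$ such that
\[
v:=\frac3{4\pi}-2C_\varepsilon e^{-R'}\ge\Big(1-\frac\eta4\Big)\frac3{4\pi}.
\]
Discarding another event of small probability, we may assume that the number of primitive closed geodesics of length at most $2R'$ is bounded independently of $\gen$. The set where the injectivity radius is at most $R'$ is then covered by boundedly many unit balls. We now fix such an $X$. The constants below do not depend on $X$ or $\gen$.

\emph{Upper bound.} Choose a maximal $1$-separated subset of $X$. It has $O(\gen)$ points. For each of its points $x$, let $Y_x$ be the integral of $|q|^2$ over a ball of radius $R+1$ in $\HH^2$ centered at a lift of $x$. Then $\mathbb EY_x\le C$.

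If the injectivity radius at $x$ exceeds $R'$, the ball embeds in $X$. The Hermitian form $Y_x$ then has eigenvalues $\lambda_i\in[0,1]$ with $\sum\lambda_i\le C$. For $0<\theta<1$,
\[
\mathbb E\,e^{\theta Y_x}=\prod_i(1-\theta\lambda_i)^{-1}\le e^{C/(1-\theta)} .
\]
Taking $\theta$ close to $1$, we see that $Y_x>(1+\eta/3)\log\gen$ with probability $o(1/\gen)$. The remaining points $x$ are bounded in number, and Markov's inequality applies to them. So, with probability tending to $1$, the left side of \eqref{peak} is at most $(1+\eta/3)\log\gen$.

\emph{Lower bound.} By an area count there are $n\ge c\gen$ points $x_i$, with injectivity radii and mutual distances greater than $R'$. Let $Z_i$ be the real part of $q(x_i)$ in a unit frame. These Gaussian variables have bounded variances, and $\mathbb E(Z_i-Z_j)^2\ge v$ for $i\ne j$. The Sudakov--Fernique comparison with independent variables of variance $v/2$ gives
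\[
\mathbb E\max_iZ_i\ge(1-o(1))\sqrt{v\log\gen}.
\]
By Gaussian concentration, $\sup|q|^2\ge(1-\eta/3)\frac3{4\pi}\log\gen$ with probability tending to $1$.

Since $1+\eta/3\le(1+\eta)(1-\eta/3)$, the two bounds imply \eqref{peak}. \qed

\section{Collars}

\subsection{The model}
For $m\ge0$ let
\[
f(\rho)=\big(1+(1+m^2)\sinh^2\rho\big)^{1/2}.
\]
This is the solution of $f_{\rho\rho}=f+m^2f^{-3}$ with $f(0)=1$ and $f_\rho(0)=0$. The metric $d\rho^2+f^2dy^2$ and the function $\mu_m=mf^{-2}$ are those of the catenoids and helicoids of $\HH^3$ \cite{dCD83}, whose stability is studied in \cite{BSE09}. Let $L_m$ be the corresponding operator $L$.

\begin{lem}\label{model}
There is $m_*>1$ such that, for $0\le m<m_*$, the equation $L_mU=2\mu_m^2$ has an even solution $U_m(\rho)$ with
\[
|U_m|+|\partial_\rho U_m|+|\partial_\rho^2U_m|\le\frac{C\,e^{-2|\rho|}}{m_*-m}.
\]
The function $n(m)=1/(1+U_m(0))$ is positive and continuous, and it is asymptotic to $(m_*-m)/m_*$ as $m\to m_*$.
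\end{lem}

\begin{proof}
Put $h=m^2f^{-2}\sinh^2\rho$. In the coordinate $x=\int_0^\rho d\rho/f$, the function $\omega=\log f$ solves $\omega_{xx}=e^{2\omega}+m^2e^{-2\omega}$. Differentiating in $m$ at fixed $x$ gives
\[
L_m(m\,\partial_m\omega)=-2\mu_m^2,\qquad m\,\partial_m\omega=h+f_\rho\int_0^\rho\frac hf\,d\rho .
\]
Also $L_mf_\rho=0$, and a direct computation gives $L_m(xf_\rho)=-2-2\mu_m^2$. Define
\[
j=\frac{\int_0^\infty hf^{-1}d\rho}{\int_0^\infty f^{-1}d\rho},\qquad
U_m=\frac1{1-2j}\Big(j-h-f_\rho\int_0^\rho\frac{h-j}f\,d\rho\Big).
\]
Then $L_mU_m=2\mu_m^2$ and $n=(1-2j)/(1-j)$. By the choice of $j$, we may replace $-\int_0^\rho$ by $\int_\rho^\infty$. As $\rho\to\infty$ we have $h=h(\infty)+O(e^{-2\rho})$ and $f_\rho\int_\rho^\infty f^{-1}=1+O(e^{-2\rho})$, together with their derivatives. So the bracket and its derivatives are $O(e^{-2|\rho|})$.

Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of modulus $k=m/\sqrt{1+m^2}$. The substitution $\sinh\rho=\tan\varphi$ gives $1-j=\mathsf E/\mathsf K$. Thus $n=2-\mathsf K/\mathsf E$ is strictly decreasing and has a unique zero $m_*$. For $m\le1$ we have $h<1/2$, so $m_*>1$. The classical differentiation formulas read
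\[
m\frac{d\mathsf K}{dm}=\mathsf E-(1-k^2)\mathsf K,\qquad m\frac{d\mathsf E}{dm}=(1-k^2)(\mathsf E-\mathsf K).
\]
They give $m\,dn/dm=-1$ when $\mathsf K=2\mathsf E$. The lemma follows.
\end{proof}

\subsection{Collars in a closed surface}
Consider a germ on $S$ with $\mu\le\Lambda$, and a primitive closed $g$-geodesic $\gamma$ of small length $p$. We write $O(p^\infty)$ for a quantity bounded by $C_kp^k$ for every $k$, with universal constants $C_k$. Let $m^2$ be the average of $\mu^2$ over $\gamma$, and put
\[
\rho_p=\frac9{10}\log\frac1p,\qquad \mathcal C_\gamma=\{x:\operatorname{dist}(x,\gamma)\le\rho_p\}.
\]
The annular cover of $X$ associated with $\gamma$ is foliated by the circles equidistant from its hyperbolic core geodesic, whose length is comparable to $p$. Let $\varpi$ be the hyperbolic length of the circle through a given point.

\begin{lem}\label{collar}
For small $p$ the following hold.
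\begin{enumerate}
\item[(a)] Where $\varpi\le1$, we have $\mu\le C(p^2\varpi^{-2}+\varpi)$.
\item[(b)] In Fermi coordinates $(\rho,y)$ on $\mathcal C_\gamma$, we have $g=d\rho^2+f^2dy^2$ and $\mu^2=\mu_m^2$, up to errors that are $O(p^\infty)$ together with their derivatives. On $\partial\mathcal C_\gamma$, $\varpi$ is comparable to $p^{1/10}$.
\item[(c)] The sets $\mathcal C_\gamma$ are embedded annuli, and they are disjoint for distinct short geodesics.
\end{enumerate}
\end{lem}

\begin{proof}
We use an elementary fact: if a function on a circle of length $\varpi$ has its $k$-th derivative bounded by $C_k$, then it differs from its mean by at most $C_k\varpi^k$. Apply this to $w$, $Q$ and their derivatives, written in a rotation-invariant orthonormal frame. They differ from their rotational averages $\bar w$ and $\bar Q$ by $O(\varpi^\infty)$. The differential $\bar Q$ is holomorphic and rotation invariant, so $|\bar Q|$ is a constant multiple of $\varpi^{-2}$. It is bounded on the core geodesic, and (a) follows.

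On the region $\varpi\le p^{1/20}$, the pair $(\bar w,\bar Q)$ solves \eqref{gauss} up to $O(p^\infty)$. The circles for $\bar g=e^{-\bar w}g_X$ have lengths comparable to $\varpi$, so the shortest one lies inside this region. Starting from it, write $\bar g=d\rho^2+\bar f^2dy^2$ with $\bar f(0)=1$ and $\bar f_\rho(0)=0$. The averaged principal curvature is $\bar m\bar f^{-2}$ for a constant $\bar m$, and the Gauss equation reads
\[
\bar f_{\rho\rho}/\bar f=1+\bar m^2\bar f^{-4}+O(p^\infty).
\]
Over a distance $O(\log(1/p))$, Gronwall's inequality loses only a fixed power of $p$. So $\bar f$ agrees with the model up to $O(p^\infty)$ for $|\rho|\le\rho_p+1$. On that range the circles have length comparable to $pe^{|\rho|}\le ep^{1/10}$, so they stay in the region considered.

The shortest circle has $g$-geodesic curvature $O(p^\infty)$. As $K\le-1$, it is $O(p^\infty)$-close to $\gamma$, with all derivatives. Hence $\bar m^2=m^2+O(p^\infty)$. Passing to the Fermi coordinates of $\gamma$ again costs only powers of $p$, and this proves (b). Part (c) follows from (b) and the hyperbolic collar lemma.
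\end{proof}

Now let the germ evolve by the flow, with $r\le r_2$, and let $\gamma$ be the geodesic in a fixed free homotopy class. Choose an orthonormal frame $(e_1,e_2)$ along $\gamma$ with $e_2$ tangent to $\gamma$. At some point of $\gamma$, write
\[
B=\begin{pmatrix}b_1&b_2\\ b_2&-b_1\end{pmatrix},\qquad b=b_1+ib_2,
\]
and define
\begin{equation}\label{Z}
Z=(e^{-r}+b)(e^r-\bar b)=1-|b|^2+2b_1\sinh r+2ib_2\cosh r .
\end{equation}
Let $N_\gamma$ be the average of $N$ over $\gamma$. Let $T$ be half the trace of the holonomy of $\gamma$ in $M$. Up to sign, $T$ is independent of $r$.

\begin{lem}\label{evol}
For small $p$ we have
\begin{align}
(\log p)'&=N_\gamma(t-sb_1)-t+O(p^\infty)N_\gamma,\label{p}\\
\tfrac12(m^2)'&=sb_1+tm^2-sN_\gamma\big(b_1\Re Z+2b_2^2\sinh r\big)+O(p^\infty)N_\gamma .\label{m}
\end{align}
Moreover, after changing the sign of $T$ and conjugating it if necessary,
\begin{equation}\label{T}
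T=1+\frac{p^2Z}8+O(p^4|Z|^2)+O(p^\infty).
\end{equation}
\end{lem}

\begin{proof}
The frame is parallel along $\gamma$. By \eqref{mean}, \eqref{Nest} and the elementary fact above, the components of $B$, and the functions $N/N_\gamma$ and $e_1N/N_\gamma$, are constant along $\gamma$ up to $O(p^\infty)$. The same holds for their derivatives along $\gamma$. So, modulo $O(p^\infty)N_\gamma$, the Hessian of $N$ along $\gamma$ has the entries
\[
N_{22}=N_{12}=0,\qquad N_{11}=\Delta N=2(1-m^2)N_\gamma-2 .
\]
Equation \eqref{p} follows from \eqref{flow} and the first variation of length. By \eqref{mu}, along $\gamma$ and with the same error,
\[
\tfrac12(\mu^2)'=sb_1+tm^2-sN_\gamma\big(b_1(1-m^2)+2m^2\sinh r\big).
\]
By \eqref{Z}, this is the right side of \eqref{m}.

It remains to account for the motion of $\gamma$. Its normal velocity $\xi$ satisfies $\xi_{yy}+K\xi=O(N_\gamma)$, so $\xi=O(N_\gamma)$ by the maximum principle. Its length element changes at the relative rate $O(N_\gamma)$. On $\gamma$, both $\nabla\mu^2$ and $\mu^2-m^2$ are $O(p^\infty)$ by Lemma~\ref{collar}(b). These effects therefore contribute $O(p^\infty)N_\gamma$, and \eqref{m} is proved.

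In $M$, the curve $\gamma$ has length $p/s$. Up to signs and errors $O(p^\infty)$, it has normal curvature $t-sb_1$ and geodesic torsion $sb_2$, and its geodesic curvature vanishes. Its Darboux frame thus solves a linear system whose coefficients are constant up to $O(p^\infty)$. The constant system generates a screw motion. The square of its complex length per unit time is
\[
(1\pm isb_2)^2-(t-sb_1)^2,
\]
which equals $s^2Z$ or $s^2\bar Z$. Hence $T=\cosh(p\sqrt Z/2)+O(p^\infty)$, and \eqref{T} follows.
\end{proof}

\subsection{A trace inequality}
The hypothesis $\mu\le1$ at $r=0$ is transmitted to later times by the next lemma. The horoball property in its proof is known; see \cite{Eps86,FVP21}.

\begin{lem}\label{trace}
If $M$ is weakly almost-Fuchsian, every element of its holonomy group has trace of modulus at least $2$.
\end{lem}

\begin{proof}
Let $\tilde\Sigma\subset\HH^3\subset\R^{3,1}$ be the lift of $\Sigma$. It is a properly embedded plane. For $x\in\tilde\Sigma$, consider the null vector $\zeta=x\pm\nu(x)$ and the function $u=-\langle\cdot,\zeta\rangle$. Since $\zeta$ is null, $|\langle\nu,\zeta\rangle|\le u$ on $\tilde\Sigma$. Along any unit speed geodesic of $\tilde\Sigma$, the second derivative of $u$ is therefore at least $u-\mu|\langle\nu,\zeta\rangle|\ge0$. As $x$ is a critical point of $u$, we get $u\ge1$ on $\tilde\Sigma$. So the two open horoballs tangent to $\tilde\Sigma$ at $x$ are disjoint from $\tilde\Sigma$, and lie on opposite sides of it.

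Let $\gamma$ be a nontrivial element of the holonomy group. We claim that some normal geodesic of $\tilde\Sigma$ meets the axis of $\gamma$ orthogonally. The function $\sinh^2\operatorname{dist}(\cdot,\text{axis})$ is smooth on the annulus $\tilde\Sigma/\langle\gamma\rangle$, and it is proper because $M$ is quasi-Fuchsian. If it has a critical point with positive value, the normal geodesic at that point is as required. Otherwise its gradient flow moves a core curve of the annulus into arbitrarily small neighborhoods of its zero set. The zero set is a closed subset of the core geodesic of $\HH^3/\langle\gamma\rangle$. It must be the whole geodesic, since a proper closed subset has a neighborhood containing no essential loop. Then the axis lies in $\tilde\Sigma$, and any normal geodesic along it is as required.

In the upper half-space, we may now assume that $\gamma(z)=e^{l}z$ and that this normal geodesic has endpoints $\pm1$. The two tangent horoballs based at $\pm1$ have Euclidean diameters $d_\pm$ with $d_+d_-=4$. Since $\gamma$ preserves the sides of $\tilde\Sigma$, the image of the first horoball is disjoint from the second. This says that $|e^l+1|^2\ge|e^l|\,d_+d_-$, that is, $|2\cosh(l/2)|\ge2$.
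\end{proof}

Combining $|T|\ge1$ with \eqref{T}, we get $\Re Z\ge-Cp^2|Z|^2-O(p^\infty)$. Since $Z$ is bounded for $r\le r_2$, we can absorb the term $p^2(\Re Z)^2$ when $\Re Z<0$. We obtain
\begin{equation}\label{ReZ}
\Re Z\ge-Cp^2b_2^2-O(p^\infty).
\end{equation}

\section{Pinched surfaces}

\subsection{Proof of Theorem \ref{C}(ii)}
We choose a small $c_0$, then a large $C_1\ge3$, and finally a small $\delta$. The symbol $o(1)$ denotes quantities that tend to $0$ with $\delta$, uniformly in $M$. Fix either normal.

Let $\Gamma$ be the set of primitive free homotopy classes whose geodesics in $\Sigma$ are shorter than $2\delta$. Let $\mathcal E(r)$ be the complement of the collars $\mathcal C_\gamma$, $\gamma\in\Gamma$, at time $r$. We claim that for $r<\min(r_{\max},r_2)$:
\begin{enumerate}
\item[(a)] $p\le C_1\delta e^{C_1r}$ for every $\gamma\in\Gamma$;
\item[(b)] $m\le m_*-p^{3/2}$ for every $\gamma\in\Gamma$;
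\item[(c)] $\mu\le2c_0$ on $\mathcal E(r)$.
\end{enumerate}

At $r=0$, (a) and (b) hold strictly, since $m\le1<m_*$. Also $\mu\le c_0$ on $\mathcal E(0)$. This is the hypothesis at points where the injectivity radius is at least $\delta$. Any other point of $\mathcal E(0)$ satisfies $cp^{1/10}\le\varpi\le C\delta$ for some $\gamma\in\Gamma$, and there $\mu=o(1)$ by Lemma~\ref{collar}(a).

We now assume that (a)--(c) hold up to some time, and show that they hold strictly at that time. By continuity, this proves the claim.

\emph{Step 1: the speed.} In each collar, choose a cutoff function $\chi(\rho)$ with uniformly bounded derivatives, equal to $1$ for $|\rho|\le\rho_p-1$ and supported in $|\rho|<\rho_p$. Put
\[
F=1+\sum_{\gamma\in\Gamma}\chi\,U_m .
\]
For $|\rho|\ge\rho_p-2$ we have $\mu=o(1)$. On the same range, by (b) and Lemma~\ref{model}, $U_m$ and its first two derivatives are $O(p^{-3/2}p^{9/5})=o(1)$. Together with Lemma~\ref{collar}(b), this shows that $LF=2+o(1)$ in the collars. On $\mathcal E$ we have $LF=2(1-\mu^2)\in[2-8c_0^2,2]$.

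Since $L$ is positive definite and $LN=2$, the comparison principle gives
\begin{equation}\label{NF}
(1-4c_0^2-o(1))\,N\le F\le(1+o(1))\,N .
\end{equation}
In particular,
\begin{equation}\label{Ng}
\frac{1-o(1)}{n(m)}\le N_\gamma\le\frac2{n(m)}\le Cp^{-3/2}.
\end{equation}
So the error terms in \eqref{p} and \eqref{m} are $O(p^\infty)$. Moreover, $N-1\le5c_0^2+o(1)$ within distance $1$ of $\mathcal E$.

\emph{Step 2: (c) is strict.} By Step 1, \eqref{mu} and \eqref{Nest}, we have $\mu'\le Cs(c_0^2+o(1))$ on $\mathcal E$. Given $x\in\mathcal E(r)$, go back to the last time at which $x$ was on the boundary of a collar, or to time $0$ if there is no such time. At that time $\mu(x)\le c_0$. Since $\int_0^\infty s\,dr=\pi/2$, we obtain
\[
\mu(x)\le c_0+C(c_0^2+o(1))\le\tfrac32c_0,
\]
provided that $c_0$ is small enough.

\emph{Step 3: (a) is strict.} By \eqref{T} at time $0$, we have $|T-1|\le C\delta^2$. So at all times $p^2|Z|\le C\delta^2+O(p^\infty)$.

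Suppose that equality holds in (a). Then $(\log p)'\ge C_1$, and $|Z|\le\varepsilon_1:=CC_1^{-2}+o(1)$. The numbers $e^{-r}+b$ and $e^r-b$ have sum at least $2$, and the product of their moduli is $|Z|$. So one of them has modulus at most $\varepsilon_1$.

If $|e^{-r}+b|\le\varepsilon_1$, then $m\le1+\varepsilon_1+o(1)$. By \eqref{Ng} and \eqref{p}, both $N_\gamma$ and $(\log p)'$ are bounded independently of $C_1$. If $|e^r-b|\le\varepsilon_1$, then $t-sb_1\le-1+\varepsilon_1$, because $t-se^r=-1$. In this case \eqref{p} gives $(\log p)'<0$. For large $C_1$, both cases are impossible.

\emph{Step 4: (b) is strict.} Suppose that $d:=m_*-m$ equals $p^{3/2}$. Then
\begin{equation}\label{touch}
(\log d)'\le\tfrac32(\log p)' .
\end{equation}
Since $m=m_*-o(1)$, \eqref{Z} and \eqref{ReZ} give $2b_1\sinh r\ge m_*^2-1-o(1)$. As $b_1$ and $r$ are bounded above, both $b_1$ and $\sinh r$ are bounded below by positive constants. Using \eqref{ReZ} again, we find
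\[
b_1\Re Z+2b_2^2\sinh r\ge c|Z|^2-O(p^\infty).
\]
By \eqref{Ng} and Lemma~\ref{model}, $N_\gamma d\ge(1-o(1))\,m_*$. In particular $1/N_\gamma=o(1)$. Dividing \eqref{m} and \eqref{p} by $N_\gamma$, we get
\begin{align*}
\frac{(\log d)'}{N_\gamma}&\ge-\frac{sb_1+tm^2}{m_*^2}+\frac{c|Z|^2}{d}-o(1),\\
\frac{(\log p)'}{N_\gamma}&=t-sb_1+o(1).
\end{align*}
Now \eqref{touch} forces $|Z|^2\le Cd=o(1)$. Since $b_1$ is bounded below, this means that $b=e^r+o(1)$, and so $e^r=m_*+o(1)$. From $s+te^r=e^r$ and $t-se^r=-1$ we deduce
\[
sb_1+tm^2=m_*^2+o(1),\qquad t-sb_1=-1+o(1).
\]
Thus \eqref{touch} reads $-1\le-\frac32+o(1)$, which is false. The claim is proved.

\emph{Conclusion.} The length $p/s$ of $\gamma$ in $M$ is at least the length of its geodesic representative in $M$. So, for the given manifold, $p$ is bounded away from $0$ when $r\le r_2$. By (b), Lemma~\ref{model} and \eqref{NF}, $N$ is bounded on $[0,\min(r_{\max},r_2))$. This holds for both normals, and Lemma~\ref{cont} completes the proof. \qed

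\subsection{Proof of Theorem \ref{B}}
We check the hypothesis of Theorem~\ref{C}(ii). By \eqref{gauss}, we have $g\le g_X$, $|Q|\le1$ and $\mu\le2|Q|$. If no $\delta_0$ works, there are surfaces $X_j$ with pants curves of lengths tending to $0$, and points $x_j$ of hyperbolic injectivity radius at least $\delta$, such that $|Q_j|(x_j)\ge c_0/2$.

The pointed surfaces $(X_j,x_j)$ subconverge to the thrice-punctured sphere. The differentials $Q_j$ subconverge to a nonzero holomorphic quadratic differential on it, of bounded hyperbolic norm. Such a differential has at most simple poles at the three punctures. But a nonzero meromorphic quadratic differential on the sphere has at least four poles, counted with multiplicity. This is a contradiction. \qed

\section{Final remarks}

If the error terms are dropped, \eqref{m} has the solution $b=m=e^r$. It starts at $m=1$ and reaches $m_*\approx2.18$ at the mean curvature
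\[
H_*=\frac{m_*^2-1}{m_*^2+1}\approx0.652,
\]
where the model speed $1/n(m)$ becomes infinite. This is why the proof of Theorem~\ref{B} cannot follow the compactness argument of Proposition~\ref{local}, and why it needs the exact inequality of Lemma~\ref{trace}.

Thurston's conjecture remains open in general. Theorem~\ref{A} concerns the measure on directions of rays, and it says nothing about the Lebesgue measure of the good set inside the almost-Fuchsian space. Our methods do not reach minimal surfaces on which $\mu$ stays of order one over large regions of the thick part. In that case the pointed limits may have infinite total curvature, and there is no short curve to reduce the flow to an ordinary differential equation.

\end{document}
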